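\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
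\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Root systems and arbitrary majorants]{Root systems of form perturbations with an arbitrary matrix majorant: criteria of the basis properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A55, 47A70, 34L10}
\keywords{non-self-adjoint operators, quadratic forms, Riesz basis, conditional basis, harmonic oscillator, singular potentials}

\begin{abstract}
A self-adjoint operator with simple eigenvalues $\mu_n\to+\infty$ is perturbed by a form whose matrix is dominated by a multiple of a given matrix $\beta$. Among all symmetric, relatively compact $\beta$ with positive entries, we characterize those for which the perturbed root system always contains a Riesz basis, and those for which it always contains a Schauder basis. No product structure of $\beta$ and no condition on the gaps is assumed. As an application, the harmonic oscillator with a complex potential in $W^{-1/p,p}(\R)$, $4/3\le p<\infty$, has a Riesz basis of root functions, and the order $-1/p$ cannot be lowered.
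\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a self-adjoint operator in a Hilbert space $\cH$ having an orthonormal basis of eigenvectors,
\begin{equation}\label{ass.A}
A\psi_n=\mu_n\psi_n,\qquad 0<\mu_1<\mu_2<\dots,\qquad \mu_n\to\infty,
\end{equation}
and let $T$ be the form sum of $A$ and a non-symmetric form $b$. We ask which bounds on the matrix elements of $b$ force the root system of $T$ to contain a Riesz basis.

The main theorem of Mityagin and Siegl \cite{MS16} says that this is so if $\mu_{n+1}-\mu_n\ge\Delta>0$ and, for some $\alpha>0$ and $M_b>0$,
\begin{equation}\label{ass.power}
|b(\psi_j,\psi_m)|\le M_b\,j^{-\alpha}m^{-\alpha},\qquad j,m\in\N.
\end{equation}
It carries over to forms the local subordination of Adduci and Mityagin \cite{AM12a,AM12b} and Shkalikov \cite{Sh10}. The theorem was extended to gaps of power size in \cite{MS19}. The most general version known to us, from \cite{MS25,MS26a}, assumes that $|b(\psi_j,\psi_m)|\le\omega_j\omega_m$, where
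\begin{equation}\label{ass.omega}
\sum_{j\ne n}\frac{\omega_j^2}{|\mu_n-\mu_j|}+\frac{\omega_n^2}{r_n}\to0,
\qquad r_n:=\frac12\min_{j\ne n}|\mu_j-\mu_n|;
\end{equation}
multiple eigenvalues are allowed in \cite{MS26a}. These are sufficient conditions, and they concern majorants of rank one. Another special shape, a function of $j+m$, is treated for Dirac operators in \cite{MS26b}.

Our aim is to find all matrices $\beta$ for which the theorem remains true with \eqref{ass.power} replaced by
\begin{equation}\label{ass.b}
|b(\psi_j,\psi_m)|\le M_b\,\beta_{mj},\qquad j,m\in\N.
\end{equation}
The answer involves two objects. Let $d_{nj}:=\big||\mu_j-\mu_n|-r_n\big|$ be the distance from $\mu_j$ to the circle $|z-\mu_n|=r_n$. The first object is the sequence of operator norms in $\ell^2(\N)$
\begin{equation}\label{eps.def}
\eps_n(\beta):=\bigg\|\bigg(\frac{\beta_{mj}}{\sqrt{d_{nm}d_{nj}}}\bigg)_{m,j}\bigg\|,
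\qquad \eps_\infty(\beta):=\limsup_{n\to\infty}\eps_n(\beta).
\end{equation}
Next, let $G=G(\beta)$ be the matrix with zero diagonal and entries $\beta_{mj}/|\mu_m-\mu_j|$. Split it as $G=\sum_{l\in\Z}G_l$, where $G_l$ retains the entries with $2^l\le|\mu_m-\mu_j|<2^{l+1}$. The second object is the ordered product
\begin{equation}\label{P.def}
\cP(\beta):=\lim_{L\to\infty}(I+G_L)(I+G_{L-1})\cdots(I+G_{-L}).
\end{equation}
The limit is entrywise and increasing, and $G\le\cP(\beta)\le\sum_{k\ge0}G^k$ entrywise.

For a symmetric $\beta$ with positive entries which is form-compact relative to $A$, Theorem~\ref{thm.crit} states the following.
\begin{enumerate}[a)]
\item Condition \eqref{ass.b}, with arbitrary $M_b$, guarantees a Schauder basis of root vectors if and only if $\eps_n(\beta)\to0$.
\item It guarantees a Riesz basis if and only if, in addition, $\cP(M\beta)$ is bounded for every $M>0$.
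\item It guarantees a Riesz basis for all sufficiently small $M_b$ if and only if the sequence $\eps_n(\beta)$ and the matrix $G(\beta)$ are bounded.
\end{enumerate}
The product in b) cannot be replaced by its first order term: boundedness of $G$ is not sufficient, and compactness of $G$ is not necessary.

Dropping the rank one structure matters for differential operators. For $-{\rm d}^2/{\rm d}x^2+x^2+V$ with $V\in H^{-s}(\R)$, a Riesz basis was known for $s<1/11$ from \cite{MS16} and later for $s<1/4$, and for $s<1/2$ if $V$ has compact support; see \cite{MS19} and the summary in \cite[Sec.~1]{MS26a}. Theorem~\ref{thm.HO} gives the exact range $s\le1/2$, its analogue in $W^{-s,p}(\R)$, and the range $s<1$ for compact support.

The proof compares the matrix of eigenvectors of $T$ with an ordered product of dyadic parts of $(b(\psi_j,\psi_m)/(\mu_j-\mu_m))$. The latter matrix is the Friedrichs transform from the method of similar operators, see \cite{BKU}. The way of sorting the terms by scales is modeled on Bony's paraproducts \cite{Bony}. The remainder is controlled by a maximal Hilbert transform; the use of the Hilbert transform in this problem goes back to \cite{AM12a}.

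Section~\ref{sec.def} fixes the notation. Section~\ref{sec.main} contains the main results and their proofs, with the auxiliary estimates postponed to Section~\ref{sec.lem}. Examples, including the harmonic oscillator, follow in Section~\ref{sec.ex}, and Section~\ref{sec.concl} lists what is left open.

\section{Definition of the operator and preliminaries}\label{sec.def}

We identify $f\in\cH$ with the sequence $f(m)=\langle f,\psi_m\rangle$, and a form $b$ with its matrix $b_{mj}=b(\psi_j,\psi_m)$. Moduli of sequences and matrices, and inequalities between them, are entrywise. The norm of a non-negative matrix, finite or not, is monotone in the entries and continuous under increasing limits. An eigenvalue is called simple if its algebraic multiplicity is one.

A \emph{majorant} is a matrix $\beta\ge0$ such that $A^{-1/2}\beta A^{-1/2}$ is bounded. It is \emph{relatively compact} if this operator is compact. We denote by $\cF(\beta)$ the set of forms
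\[
b(f,g)=\sum_{m,j}b_{mj}f(j)\overline{g(m)},\qquad f,g\in\Dom(A^{1/2}),\qquad |b_{mj}|\le\beta_{mj}.
\]
Put $D_n:=\diag(d_{nj})_{j\in\N}$ and $\|f\|_n:=\|D_n^{1/2}f\|$. We have
\begin{equation}\label{d.est}
d_{nn}=r_n,\qquad r_n\le\tfrac12|\mu_j-\mu_n|\le d_{nj}\le|\mu_j-\mu_n|,\quad j\ne n.
\end{equation}
Hence every $\eps_n=\eps_n(\beta)=\|D_n^{-1/2}\beta D_n^{-1/2}\|$ is finite, and the $n$-th row and column of this matrix give
\begin{equation}\label{row.est}
\sum_j\frac{\beta_{nj}^2}{d_{nj}}\le\eps_n^2r_n,\qquad
\sum_j\frac{\beta_{jn}^2}{d_{nj}}\le\eps_n^2r_n.
\end{equation}
Let $\beta^{(N)}$ be $\beta$ with the first $N$ rows and columns replaced by zeros. As $d_{Nj}\le\mu_j$ for $j>N$, we have $\|A^{-1/2}\beta^{(N)}A^{-1/2}\|\le\eps_N$. Thus $\eps_\infty=0$ implies relative compactness.

For $b\in\cF(\beta)$ we have $|b(f,f)|\le\eps_n\|f\|_n^2\le\eps_n(\|A^{1/2}f\|^2+C_n\|f\|^2)$. So the relative form bound of $b$ is less than $1$ if $\eps_\infty<1$; it is $0$ if $\beta$ is relatively compact. In either case the form sum $T$ is an $m$-sectorial operator with compact resolvent \cite[Ch.~VI]{Kato}. Its adjoint corresponds to the adjoint form, which belongs to $\cF(\beta^t)$, and $\eps_n(\beta^t)=\eps_n(\beta)$.

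We use the usual factorization of the resolvent \cite{Agr,Kato,MS16} in the following version. Let $D=\diag(d_j)$ with $d_j\asymp\mu_j$, let $B:=D^{-1/2}bD^{-1/2}$, and suppose that
\begin{equation}\label{good.z}
\|B\|\le q<1,\qquad |z-\mu_j|\ge d_j\quad\text{for all }j.
\end{equation}
Then $E(z):=D(z-A)^{-1}$ is a contraction, $z\in\rho(T)$, and with $K(z):=D^{1/2}(z-A)^{-1}$
\begin{equation}\label{res}
\begin{aligned}
(z-T)^{-1}&=D^{-1/2}(I-E(z)B)^{-1}K(z)\\
&=(z-A)^{-1}+K(z)B(I-E(z)B)^{-1}K(z).
\end{aligned}
\end{equation}

If a Schauder basis consists of root vectors of $T$, then the Riesz projection of a simple eigenvalue fixes one basis vector and annihilates the others. It is therefore a coordinate projection, and all such projections are uniformly bounded. If the basis is a Riesz basis, then so is the biorthogonal one. Consequently
\begin{equation}\label{bessel}
\Big\|\sum_n\phi_n\Big\|^2\le C\sum_n\|\phi_n\|^2
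\end{equation}
for all finite families of eigenvectors of $T$ belonging to distinct simple eigenvalues, and likewise for $T^*$.

\section{Main results}\label{sec.main}

Suppose that $\eps_\infty(\beta)<1$, and choose $q\in(0,1)$ and $N$ such that $\eps_n\le q$ for $n\ge N$. Set $x_n:=\mu_n+r_n$ and
\[
\Pi_0:=\{z:|\Re z|<x_N,\ |\Im z|<x_N\},\qquad \Pi_n:=\{z:|z-\mu_n|<r_n\}.
\]
We write $P_n^0:=\langle\cdot,\psi_n\rangle\psi_n$ and $S_n^0:=P_1^0+\dots+P_n^0$.

\begin{proposition}\label{prop.loc}
Let $q,N$ be as above and $b\in\cF(\beta)$. The spectrum of $T$ lies in $\Pi_0\cup\bigcup_{n>N}\Pi_n$. The Riesz projection $S_N$ corresponding to $\Pi_0$ has rank $N$. For $n>N$, the disc $\Pi_n$ contains exactly one eigenvalue $\lambda_n$; it is simple, and its projection $P_n$ satisfies
\begin{equation}\label{Pn.est}
\|P_n-P_n^0\|\le\frac q{1-q},\qquad \|P_nf\|_n\le\frac{r_n^{1/2}}{1-q}\|f\|.
\end{equation}
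Moreover, $S_n:=S_N+P_{N+1}+\dots+P_n\to I$ strongly. In particular, the root system of $T$ contains a Schauder basis.
\end{proposition}

\begin{proof}
Let $n\ge N$. Condition \eqref{good.z} holds with $D=D_n$ in the strip $|\Re z-\mu_n|\le r_n$ outside $\Pi_n$. It also holds with $D=D_n$ if $\Re z\le x_n$ and $\max(|\Re z|,|\Im z|)\ge x_n$, because $d_{nj}=\mu_j-x_n$ for $j>n$ and $d_{nj}\le x_n-\mu_j$ for $j\le n$. Finally, let $\Re z=(1-t)x_n+t(\mu_{n+1}-r_{n+1})$ with $0\le t\le1$, and take $D=(1-t)D_n+tD_{n+1}$. Then $|\Re z-\mu_j|\ge d_j$, as both sides are affine in $t$, and
\[
|b(f,g)|\le q\big((1-t)\|f\|_n\|g\|_n+t\|f\|_{n+1}\|g\|_{n+1}\big)\le q\|D^{1/2}f\|\|D^{1/2}g\|.
\]
This localizes the spectrum. By \eqref{res}, the projections corresponding to $\zeta b$ are holomorphic in $|\zeta|<1/q$, so their ranks are those at $\zeta=0$. On $\partial\Pi_n$ we have $\|K(z)\|\le r_n^{-1/2}$, and integration of \eqref{res} gives \eqref{Pn.est}.

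We estimate $S_n$ by integrating along a vertical line, a device going back to Heinz \cite{Heinz}; for completeness proofs by contour integration see also \cite{MoSh,MS26a}. Let $f,g$ be finite sequences. Integrate \eqref{res}, with $D=D_n$, over the boundary of the rectangle $-h<\Re z<x_n$, $|\Im z|<h$. As $h\to\infty$, only the right-hand edge contributes to $\langle(S_n-S_n^0)f,g\rangle$, since $\|K(z)f\|\|K(z)g\|=O(|z|^{-2})$. Furthermore,
\[
\int_\R\|K(x_n+\ii y)f\|^2\dd y=\pi\sum_j\frac{d_{nj}|f(j)|^2}{|x_n-\mu_j|}\le\pi\|f\|^2,
\]
and hence
\begin{equation}\label{Sn.est}
\|S_n-S_n^0\|\le\frac q{2(1-q)}.
\end{equation}
Suppose first that $q\le1/2$. If $g$ is orthogonal to all $\Ran S_n$, then $\|S_n^0g\|^2=\langle(S_n^0-S_n)g,g\rangle\le\|g\|^2/2$ for all $n$, so $g=0$. The uniformly bounded sequence $S_n$ thus tends to $I$ on a dense set, hence everywhere. For general $q$, consider $S_n(\zeta)f$ corresponding to $\zeta b$. These functions are holomorphic and, by \eqref{Sn.est}, locally uniformly bounded in $|\zeta|<1/q$. They tend to $f$ for small $|\zeta|$, and by Vitali's theorem also for $\zeta=1$.
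\end{proof}

The next theorem deals with a fixed majorant. Its first two parts need neither symmetry nor positivity.

\begin{theorem}\label{thm.main}
There is an absolute constant $c_0\in(0,1)$ such that the following holds for every $A$ as in \eqref{ass.A} and every majorant $\beta$.
\begin{enumerate}[\upshape(i)]
\item Let $\eps_\infty(\beta)<1$ and let $\cP(\beta)$ and $\cP(\beta^t)$ be bounded. Then for every $b\in\cF(\beta)$ there is a bounded and boundedly invertible operator $W$ with
\[
WS_NW^{-1}=S_N^0,\qquad WP_nW^{-1}=P_n^0,\quad n>N.
\]
In particular, the root system of $T$ contains a Riesz basis.
\item Let $\eps_\infty(\beta)<c_0$ and let $\cP(\beta)$ or $\cP(\beta^t)$ be unbounded. Then for some $b\in\cF(\beta)$ the root system of $T$ contains a Schauder basis but no Riesz basis.
\item Let $\beta$ be symmetric and relatively compact, with positive entries, and let $\eps_\infty(\beta)>10$. Then for some $b\in\cF(\beta)$ the root system of $T$ contains no Schauder basis.
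\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\phi_n\in\Ran P_n$ be a finite family. Lemma~\ref{lem.key} below, with $J=\N$, gives $|\sum\phi_n|\le\cP(\beta)(|c|+R)$, where $\|c\|^2+\|R\|^2\le C\sum\|\phi_n\|^2$. This proves \eqref{bessel} for such families. The same argument with $\beta^t$ proves it for $\phi_n\in\Ran P_n^*$. Since $\sup_n\|P_n\|<\infty$, for finite sums we get
\[
\sum\|P_nf\|^2=\Big\langle f,\sum P_n^*P_nf\Big\rangle\le C\|f\|\Big(\sum\|P_nf\|^2\Big)^{1/2}.
\]
Together with \eqref{bessel} and $S_nf\to f$, this yields
\[
\|f\|^2\asymp\|S_Nf\|^2+\sum_{n>N}\|P_nf\|^2.
\]
It remains to let $W$ map $\Ran S_N$ unitarily onto $\Ran S_N^0$, and each $\Ran P_n$ unitarily onto $\Ran P_n^0$.

(ii) Put $c_0:=\min(1/4,1/(6C_1))$, with $C_1$ from Lemma~\ref{lem.key}, and choose $N$ for $q=c_0$. We may assume that $\cP(\beta)$ is unbounded; otherwise we carry out the construction for $\beta^t$ and pass to the adjoint. By Lemma~\ref{lem.tail}, $\cP(\beta^{(n)})$ is unbounded for every $n$. So there are disjoint finite intervals $J_k\subset(N,\infty)$ of integers such that the product \eqref{P.def} for the restriction of $\beta$ to $J_k\times J_k$, denoted by $\cP_k$, has norm at least $k$. Define
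\[
b_{mj}:=\sgn(j-m)\,\beta_{mj}\quad\text{if }m,j\in J_k\text{ for some }k,
\]
and $b_{mj}:=0$ otherwise. Take a unit vector $c$ supported in $J_k$ with $\|\cP_kc\|=\|\cP_k\|$. As $\|P_n-P_n^0\|\le1/3$, there are multiples $\phi_n$ of $P_n\psi_n$, $n\in J_k$, with $\phi_n(n)=c(n)$ and $\|\phi_n\|\le2|c(n)|$. Apply Lemma~\ref{lem.key} with the block diagonal majorant $|b|$ and $J=J_k$. Our choice of signs makes $U_l=G_l(|b|)$, so
\[
\Big\|\sum\phi_n-\cP_kc\Big\|_{\ell^2(J_k)}\le\frac{2C_1c_0}{1-c_0}\|\cP_k\|\le\frac12\|\cP_k\|.
\]
Thus $\|\sum\phi_n\|\ge k/2$ while $\sum\|\phi_n\|^2\le4$, and \eqref{bessel} fails. A Schauder basis exists by Proposition~\ref{prop.loc}.

(iii) With entrywise convergence, $\cF(\beta)$ is a compact metrizable space. Let $\cO_\Lambda$ be the set of those $b$ for which $T$ has a simple eigenvalue whose projection has norm greater than $\Lambda$. By relative compactness, $A^{-1/2}bA^{-1/2}$ is approximated in norm by its finite sections, uniformly in $b$; hence it is a norm continuous function of $b$. Formula \eqref{res}, with $z=-h$, $D=A+h$ and $h$ large, shows that the resolvent is norm continuous too. So $\cO_\Lambda$ is open, by \cite[Thm.~IV.3.16]{Kato}. It is dense by Lemma~\ref{lem.coll}. Baire's theorem provides $b\in\bigcap_{\Lambda\in\N}\cO_\Lambda$, and for this $b$ the projections of simple eigenvalues are not uniformly bounded.
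\end{proof}

\begin{theorem}\label{thm.crit}
Let $A$ satisfy \eqref{ass.A}, and let $\beta$ be a symmetric, relatively compact majorant with positive entries.
\begin{enumerate}[\upshape a)]
\item The root system of $T$ contains a Schauder basis for all $M>0$ and all $b\in\cF(M\beta)$ if and only if $\eps_\infty(\beta)=0$.
\item It contains a Riesz basis for all $M>0$ and all $b\in\cF(M\beta)$ if and only if $\eps_\infty(\beta)=0$ and $\cP(M\beta)$ is bounded for every $M>0$.
\item There is $M>0$ such that it contains a Riesz basis for all $b\in\cF(M\beta)$ if and only if $\eps_\infty(\beta)<\infty$ and $G(\beta)$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\eps_\infty(M\beta)=M\eps_\infty(\beta)$. So a) follows from Proposition~\ref{prop.loc} and Theorem~\ref{thm.main}(iii), and b) from a) and Theorem~\ref{thm.main}(i),(ii). Sufficiency in c) follows from (i) and $\cP(M\beta)\le\sum M^kG^k$. For necessity, (iii) gives $\eps_\infty(\beta)\le10/M$. After decreasing $M$ we have $\eps_\infty(M\beta)<c_0$, and (ii) shows that $\cP(M\beta)\ge MG$ is bounded.
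\end{proof}

\begin{corollary}\label{cor.comp}
The conclusion of Theorem~\ref{thm.main}{\upshape(i)} holds for every majorant with $\eps_\infty(\beta)<1$ such that $\|G(\beta^{(N)})\|<1$ for some $N$. The last condition is satisfied if $G(\beta)$ is compact.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem.tail}, the bound $\cP\le\sum G^k$, and $G(\beta^t)=G(\beta)^t$.
\end{proof}

\section{Technical lemmas}\label{sec.lem}

The first lemma is a maximal version of the weighted Hilbert inequality of Montgomery and Vaughan \cite{MV}. We derive it from the $L^2(\R)$-boundedness of the Hardy--Littlewood maximal operator $\cM$ and of the maximal Hilbert transform $H^*F(\xi)=\sup_{\delta>0}|\int_{|\tau-\xi|\ge\delta}F(\tau)(\tau-\xi)^{-1}\dd\tau|$, see \cite[Ch.~I, II]{Stein}.

\begin{lemma}\label{lem.hilb}
Let $|\lambda_n-\mu_n|\le r_n$, and let $X_n$ be vectors in a Hilbert space, finitely many of them non-zero. Then, with an absolute constant $C$,
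\[
\sum_mr_m\sup_{y>0}\bigg\|\sum_{n:\,0<|\mu_n-\mu_m|<y}\frac{X_n}{\lambda_n-\mu_m}\bigg\|^2\le C\sum_n\frac{\|X_n\|^2}{r_n}.
\]
\end{lemma}

\begin{proof}
Expanding in an orthonormal basis, we may assume that the $X_n$ are scalars. The intervals $I_n:=(\mu_n-r_n/2,\mu_n+r_n/2)$ are disjoint, so $F:=\sum X_nr_n^{-1}\one_{I_n}$ has $\|F\|_{L^2}^2=\sum|X_n|^2/r_n$. For $\xi\in I_m$, $\tau\in I_n$ and $u:=\mu_n-\mu_m\ne0$,
\[
\frac{|u|}2\le|\tau-\xi|\le\frac{3|u|}2,\qquad
\bigg|\frac1{\lambda_n-\mu_m}-\frac1{\tau-\xi}\bigg|\le\frac{6(r_m+r_n)}{u^2}.
\]
The inner sum is empty unless $y>2r_m$. In that case the union of the $I_n$ with $0<|u|<y$ lies in $\{r_m\le|\tau-\xi|\le3y/2\}$, and it contains every point of $\{r_m\le|\tau-\xi|<y/2\}$ where $F\ne0$. Hence, for every $\xi\in I_m$, the modulus of the inner sum is at most
\[
2H^*F(\xi)+6\cM F(\xi)+6r_m^{-1/2}\big((\Theta+\Theta^t)v\big)(m).
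\]
Here $v(n):=|X_n|r_n^{-1/2}$, and $\Theta_{mn}:=r_m^{3/2}r_n^{1/2}(\mu_n-\mu_m)^{-2}$ for $m\ne n$, $\Theta_{mm}:=0$. Moreover,
\[
r_m^{-1/2}(\Theta v)(m)\le\frac94\int_{|\tau-\xi|\ge r_m}\frac{r_m|F(\tau)|}{(\tau-\xi)^2}\dd\tau\le C\cM F(\xi).
\]
Squaring this, integrating over $\xi\in I_m$ and summing over $m$, we get $\|\Theta^t\|=\|\Theta\|\le C$. The same operations applied to the preceding bound finish the proof.
\end{proof}

The next lemma is the central step. Let $U_l$ be the matrix with entries $b_{mj}/(\mu_j-\mu_m)$ if $2^l\le|\mu_j-\mu_m|<2^{l+1}$, and zero otherwise. Its rows and columns are finite, and $|U_l|\le G_l$.

\begin{lemma}\label{lem.key}
In the setting of Proposition~\ref{prop.loc}, let $\phi_n\in\Ran P_n$ for $n$ in a finite subset of $(N,\infty)$, and $\phi_n:=0$ for other $n$. Put $f:=\sum\phi_n$ and $c(n):=\phi_n(n)$. There is a sequence $R\ge0$ such that, for each $m$ and all sufficiently large $L$,
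\begin{equation}\label{key.1}
\big|f-(I+U_L)\cdots(I+U_{-L})c\big|(m)\le(\cP(\beta)R)(m).
\end{equation}
If $J\subset\N$ contains all $n$ with $\phi_n\ne0$, then, with an absolute constant $C_1$,
\begin{equation}\label{key.2}
\|R\|_{\ell^2(J)}\le\frac{C_1}{1-q}\,\sup_{m\in J}\eps_m\,\Big(\sum_n\|\phi_n\|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a recursion over scales.} For $L\in\Z$ define
\[
f_L(m):=\sum_{n:\,|\mu_n-\mu_m|<2^L}\phi_n(m),\qquad
R_L:=f_L-c-\sum_{l<L}U_lf_l,\qquad R:=\sup_L|R_L|.
\]
There is $l_0$ such that $f_l=c$ and $U_lc=0$ for $l\le l_0$. The sequences
\[
e_L:=f_L-R_L-(I+U_{L-1})\cdots(I+U_{l_0})c,\qquad L\ge l_0,
\]
satisfy $e_{l_0}=0$ and $e_{L+1}=e_L+U_L(e_L+R_L)$. Hence $|e_{L+1}|+R\le(I+G_L)(|e_L|+R)$, and by induction $|e_L|+R\le\cP(\beta)R$. Since $f_L(m)=f(m)$ for large $L$, this gives \eqref{key.1}.

\emph{Step 2: a formula for $R_L$.} Put $\ell(m,j):=\lfloor\log_2|\mu_m-\mu_j|\rfloor$ for $j\ne m$, and $\ell(m,m):=\lfloor\log_2r_m\rfloor$. Then $\ell(m,m)<\ell(m,j)$ for $j\ne m$, and by \eqref{d.est}
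\begin{equation}\label{ell.est}
2^{\ell(n,j)-1}\le d_{nj}\le2^{\ell(n,j)+1},\qquad |\mu_j-\lambda_n|\le3\cdot2^{\ell(n,j)}.
\end{equation}
For $n\ne m$ let $J_{mn}:=\{j:\ell(n,j)<\ell(m,j)\}$. This is the set of $j\ne m$ with $|\mu_n-\mu_j|<2^{\ell(m,j)}$. We abbreviate $y=2^L$, $u=\mu_n-\mu_m$ and $s=\mu_j-\mu_m$. By the definitions,
\[
\sum_{l<L}(U_lf_l)(m)=\sum_{n\ne m}\sum_{j\in J_{mn}}\one_{|s|<y}\frac{b_{mj}\phi_n(j)}s.
\]
In $f_L(m)-c(m)=\sum_{0<|u|<y}\phi_n(m)$ we insert the eigenvalue equation
\begin{equation}\label{eig.eq}
\phi_n(m)=\frac1{\lambda_n-\mu_m}\sum_jb_{mj}\phi_n(j),\qquad m\ne n.
\end{equation}
For $j\in J_{mn}$ we also use the identity
\[
\frac1{\lambda_n-\mu_m}=\frac1s+\frac{\mu_j-\lambda_n}{s(\lambda_n-\mu_m)}.
\]
The result is
\begin{equation}\label{R.formula}
R_L(m)=\sum_{n:\,0<|u|<y}\frac{a_{mn}}{\lambda_n-\mu_m}
+\sum_{n\ne m}\sum_{j\in J_{mn}}\big(\one_{|u|<y}-\one_{|s|<y}\big)\frac{b_{mj}\phi_n(j)}s,
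\end{equation}
where
\[
a_{mn}:=\sum_{j\notin J_{mn}}b_{mj}\phi_n(j)+\sum_{j\in J_{mn}}\frac{\mu_j-\lambda_n}{s}\,b_{mj}\phi_n(j).
\]

\emph{Step 3: the first term of \eqref{R.formula}.} The variables $m$ and $n$ in $a_{mn}$ can be separated. Define vectors in $\ell^2(\N\times\Z)$ by
\begin{align*}
X_n(j,l)&:=2^{l/2}\phi_n(j)\one_{l=\ell(n,j)},&
X_n'(j,l)&:=2^{-l/2}(\mu_j-\lambda_n)\phi_n(j)\one_{l=\ell(n,j)},\\
Y_m(j,l)&:=2^{-l/2}b_{mj}\one_{l\ge\ell(m,j)},&
Y_m'(j,l)&:=2^{l/2}s^{-1}b_{mj}\one_{l<\ell(m,j)},
\end{align*}
with $Y_m'(m,l):=0$. Then $a_{mn}=\sum_{j,l}(Y_mX_n+Y_m'X_n')(j,l)$. Summing the geometric series in $l$ and using \eqref{ell.est}, \eqref{row.est} and \eqref{Pn.est}, we find
\[
\|Y_m\|^2+\|Y_m'\|^2\le5\eps_m^2r_m,\qquad
\|X_n\|^2+\|X_n'\|^2\le20\|\phi_n\|_n^2\le\frac{20r_n\|\phi_n\|^2}{(1-q)^2}.
\]
We take $(Y_m,Y_m')$ out of the sum over $n$ by the Cauchy--Schwarz inequality and apply Lemma~\ref{lem.hilb} to $(X_n,X_n')$. It follows that the supremum over $L$ of the modulus of the first term obeys \eqref{key.2}.

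\emph{Step 4: the second term of \eqref{R.formula}.} If $j\in J_{mn}$, then $|\mu_n-\mu_j|<|s|$, so $|u|<2|s|$. A non-zero summand therefore has either $|u|<y\le|s|$ or $|s|<y\le|u|<2|s|$. In both cases $|u|<2y$ and $|s|>y/2$. With $w_n:=\beta|\phi_n|$, the modulus of the second term is thus at most
\[
\frac2y\sum_{0<|u|<2y}w_n(m)\le\frac2y\bigg(\sum_{0<|u|<2y}r_nd_{nm}\bigg)^{1/2}\bigg(\sum_n\frac{w_n(m)^2}{r_nd_{nm}}\bigg)^{1/2}.
\]
The first sum on the right is at most $6y^2$, because $d_{nm}\le2y$ and the disjoint intervals $(\mu_n-r_n,\mu_n+r_n)$ involved lie within distance $3y$ of $\mu_m$. The resulting bound does not depend on $y$. It obeys \eqref{key.2}, since
\[
\sum_m\frac{w_n(m)^2}{r_nd_{nm}}\le\frac{\eps_n^2\|\phi_n\|_n^2}{r_n}\le\frac{\eps_n^2\|\phi_n\|^2}{(1-q)^2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem.mult}
The similarity in Theorem~\ref{thm.main}(i) holds also when the $\mu_n$ have arbitrary multiplicities. Then $P_m^0$ is the eigenprojection, $f(m):=P_m^0f$, the $b_{mj}$ are operator blocks, moduli are norms, and the ranks in Proposition~\ref{prop.loc} are the unperturbed ones. Only \eqref{eig.eq} needs a substitute. For $\phi_n\in\Ran P_n$ put $z_n:=\mu_n+r_ne^{\ii\vartheta}$ and $\phi_n^\vartheta:=(z_n-\mu_n)(z_n-T)^{-1}\phi_n$. The mean of $\phi_n^\vartheta$ over $\vartheta$ is $\phi_n$, and the mean of $(z_n-\mu_n)/(z_n-\mu_m)$ is zero for $m\ne n$. Hence \eqref{eig.eq} and \eqref{R.formula} hold with the right sides formed from $z_n,\phi_n^\vartheta$ in place of $\lambda_n,\phi_n$ and averaged over $\vartheta$. Steps 3 and 4 apply for each $\vartheta$, as $\|\phi_n^\vartheta\|_n\le r_n^{1/2}\|\phi_n\|/(1-q)$ by \eqref{res}.
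\end{remark}

\begin{lemma}\label{lem.tail}
If $\beta$ is a majorant and $\cP(\beta^{(N)})$ is bounded for some $N$, then $\cP(\beta)$ is bounded.
\end{lemma}

\begin{proof}
The difference $E_l:=G_l(\beta)-G_l(\beta^{(N)})$ vanishes if $2^l\le\min_{m\le N}r_m$, and $\|E_l\|_\HS^2\le2^{1-l}\sum_{m\le N}\eps_m^2r_m$ by \eqref{row.est}. So $\sum\|E_l\|<\infty$. Every product of consecutive factors $I+G_l(\beta^{(N)})$ has norm at most $\Lambda:=\|\cP(\beta^{(N)})\|$. Expanding \eqref{P.def} in the $E_l$, we obtain $\|\cP(\beta)\|\le\Lambda\prod_l(1+\Lambda\|E_l\|)$.
\end{proof}

\begin{lemma}\label{lem.coll}
Let $\beta$ be as in Theorem~\ref{thm.main}{\upshape(iii)}, let $b^0\in\cF(\beta)$ be supported in a square $[1,N]^2$, and let $\Lambda>0$. Then some $b\in\cO_\Lambda$ coincides with $b^0$ on this square.
\end{lemma}

\begin{proof}
Let $\beta'$ be $\beta$ with the entries in $[1,N]^2$ replaced by zeros. As $d_{nj}\to\infty$ for fixed $j$, there are arbitrarily large $n$ with $\eps_n(\beta')>10$. Take such an $n$, and $n'=n\pm1$ with $|\mu_n-\mu_{n'}|=2r_n$.

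Suppose that $\beta_{nn'}\ge r_n$. Add to $b^0$ the entries $b_{nn'}=-b_{n'n}=t\in(0,r_n)$. This produces the eigenvalues $(\mu_n+\mu_{n'})/2\pm(r_n^2-t^2)^{1/2}$, which are simple if $n$ is large. Their projections have norm $r_n(r_n^2-t^2)^{-1/2}$, which exceeds $\Lambda$ for $t$ close to $r_n$.

Suppose now that $\beta_{nn'}<r_n$. The entries $(n,n')$ and $(n',n)$ of $D_n^{-1/2}\beta'D_n^{-1/2}$ form a matrix of norm less than $1$, and every other entry avoids the index $n$ or the index $n'$. So for some $k\in\{n,n'\}$ the norm is still greater than $9/2$ after the $k$-th row and column are deleted. Since $|\mu_j-\mu_k|\le d_{nj}+3r_n\le4d_{nj}$, there is a finite set $J\supset[1,N]$, $k\notin J$, such that the real symmetric matrix
\[
Z:=D^{-1/2}\beta'D^{-1/2}\ \text{ on }\ell^2(J),\qquad D:=|\mu_k-A|,
\]
has norm $\nu>9/8$. Put $\Sigma:=\sgn(\mu_k-A)$ and $T_J(\zeta):=A+b^0+\zeta\Sigma\beta'$ on $\ell^2(J)$. Then
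\[
\mu_k-T_J(\zeta)=\Sigma D^{1/2}(I-Z_0-\zeta Z)D^{1/2},\qquad Z_0:=\Sigma D^{-1/2}b^0D^{-1/2}.
\]
For large $n$ we have $\|Z_0\|_\HS\le1/100$, so $Y:=(I-Z_0)^{-1}Z$ satisfies $\|Y-Z\|_\HS\le\nu/99$. As in \cite{Kahan}, bring $Y$ unitarily to triangular form. Its off-diagonal part has Hilbert--Schmidt norm at most $\sqrt2\|\Im Y\|_\HS\le\sqrt2\nu/99$. The spectral radius of $Y$ is thus at least $\nu(1-(1+\sqrt2)/99)>1$.

Consequently, the polynomial $\det(\mu_k-T_J(\zeta))$, which is non-zero at $0$, has a root in $|\zeta|<1$. For $\zeta$ close to this root, $(\mu_k-T_J(\zeta))^{-1}$ exists and one of its rows, say the $i$-th, has norm greater than $\Lambda/\min_{j\in J}\beta_{kj}$. Let $b:=b^0+\zeta\Sigma\beta'$ on $J\times J$, let $b_{ki}:=\beta_{ki}$, and let the other entries vanish. Then $\mu_k$ is a simple eigenvalue of $T$ with eigenvector $\psi_k$. The left eigenvector with $k$-th entry $1$ equals, on $J$, the chosen row multiplied by $\beta_{ki}$. Its norm, which is the norm of the projection, exceeds $\Lambda$.
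\end{proof}

The last lemma is needed only for the harmonic oscillator.

\begin{lemma}\label{lem.cont}
Let $T_0$ be $m$-sectorial with compact resolvent and let $V$ be bounded. Assume that for $|\zeta|<t$ the projections of all simple eigenvalues of $T_0+\zeta V$ have norm at most $\Lambda$. Let $\lambda(\zeta)$ be the eigenvalue issuing from a simple eigenvalue of $T_0$, and $P(\zeta)$ its projection. Then $\|P'(0)\|\le\Lambda/t$.
\end{lemma}

\begin{proof}
We use two facts from \cite[Sec.~II.1, VII.1.3]{Kato}. First, near any point the eigenvalues issuing from a given one, and their projections, are branches of analytic functions with at most algebraic singularities, and the multiplicities are constant off isolated points. Second, at a branch point of an eigenvalue the norm of its projection tends to infinity (Butler's theorem, \cite[Thm.~II.1.9]{Kato}).

Let $t'\le t$ be the largest radius such that $P$ extends holomorphically to $|\zeta|<t'$. Extend $\lambda$ by $\lambda'=\operatorname{tr}(VP)$; the identity $(T_0+\zeta V)P=\lambda P$ persists. By the first fact, off a discrete set $\lambda(\zeta)$ is simple and $P(\zeta)$ is its projection. Hence $\|P\|\le\Lambda$ and $|\lambda'|\le\Lambda\|V\|$ in the disc. At each boundary point $\zeta_1$, therefore, $\lambda$ tends to an eigenvalue of $T_0+\zeta_1V$, and $(\lambda,P)$ is one of the branches issuing from it. By the second fact this branch is single-valued near $\zeta_1$, and the bound on $P$ excludes a pole. So $P$ extends across the circle, which forces $t'=t$. Cauchy's estimate gives the claim.
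\end{proof}

\section{Examples}\label{sec.ex}

\subsection{Majorants of rank one}
If $\beta_{mj}=\omega_m\omega_j$, then $\eps_n=\sum_j\omega_j^2/d_{nj}$. By \eqref{d.est}, condition \eqref{ass.omega} says exactly that $\eps_\infty=0$. Moreover, $\sum_jG_{mj}\omega_j\le\eps_m\omega_m$, and the Schur test gives $\|G(\beta^{(N)})\|\le\sup_{m>N}\eps_m$. So the abstract Riesz basis theorems of \cite{MS16,MS19,MS25} follow from Corollary~\ref{cor.comp}, as does that of \cite{MS26a} in view of Remark~\ref{rem.mult}. This also explains why the condition on $\cP$ is invisible in the rank one case.

\subsection{Conditional bases and a critical coupling}
Let $\mu_n=n$ and write $\jb k:=1+|k|$. Split $\N$ into consecutive finite intervals $J_k$, take $0<\delta_k\le1$ with $\delta_k\to0$, and put
\begin{equation}\label{beta.log}
\beta_{mj}:=\frac{\delta_k}{\log(2+|m-j|)}\quad\text{if }m,j\in J_k,
\end{equation}
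and $\beta_{mj}:=0$ otherwise. For $i\in\Z$, splitting the sum at $|j|=|i|/2$ and $|j|=2|i|$ gives
\[
\sum_{j\in\Z}\frac1{\jb j\log^{1/2}(2+|j|)\log(2+|i-j|)}\le\frac C{\log^{1/2}(2+|i|)}.
\]
By the Schur test, the matrix with entries $(\jb i\jb j)^{-1/2}/\log(2+|i-j|)$ is bounded. Finitely many blocks do not affect $\eps_\infty$, so $\eps_\infty(\beta)\le C\limsup\delta_k=0$. Thus every $b\in\cF(M\beta)$ gives a Schauder basis.

Let first $J_k$ have $2^k$ elements. On this block $\|G_l\|\le C\delta_k/(1+l)$ for $0\le l<k$, and the other $G_l$ vanish. Testing $G$ on a constant vector, we see that on this block
\[
cM\delta_k\log k\le M\|G\|\le\|\cP(M\beta)\|\le\exp(CM\delta_k\log(2k)).
\]
By Theorem~\ref{thm.main}, for any $M>0$, all $b\in\cF(M\beta)$ give a Riesz basis if and only if $\delta_k=O(1/\log k)$. For $\delta_k\asymp1/\log k$ they do, although $G$ is not compact.

We now thin out \eqref{beta.log}. For each $k$ choose finite sets $H_1,\dots,H_{k-1}$ of positive integers congruent to $1$ modulo $k$ such that
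\[
\min H_{i+1}\ge2\max H_i,\qquad 1\le\sum_{h\in H_i}\frac{\delta_k}{h\log(2+h)}\le2.
\]
This is possible since the series over the whole progression diverges. In the $k$-th block keep only the entries $(j+h,j)$ and $(j,j+h)$ with $j\equiv i$ modulo $k$ and $h\in H_i$, $1\le i<k$. The row sums of $G$ are at most $4$, so $\|G\|\le4$. On the other hand, steps taken successively from $H_1,\dots,H_{k-1}$ have increasing dyadic scales. Hence $\cP(M\beta)$, applied to the indicator of $\{j\in J_k:j\equiv1\}$, is at least $M^{k-1}$ at each $m\equiv0$ in $J_k$ with $m\ge\min J_k+\sum_i\max H_i$. If the $J_k$ are long enough, then $\|\cP(M\beta)\|\ge M^{k-1}/2$ for all $k$. So all $b\in\cF(M\beta)$ give a Riesz basis when $M<1/4$, but not when $M>1$.

\subsection{A condition on the rows}
The following test is easy to check. It holds under \eqref{ass.power} with $\delta=\min(1,2\alpha)$.

\begin{corollary}\label{cor.row}
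Let $\mu_{n+1}-\mu_n\ge\Delta>0$, let $\beta\ge0$ be symmetric, and let $0<\delta\le1$. If the numbers
\[
\kappa_j^2:=\sum_m\frac{\min(j,\jb{m-j})^\delta}{\jb{m-j}}\,\beta_{mj}^2
\]
are finite and tend to zero, then $\eps_\infty(\beta)=0$ and $G(\beta)$ is compact. Hence the conclusion of Theorem~\ref{thm.main}{\upshape(i)} holds.
\end{corollary}

\begin{proof}
We have $d_{nj}\ge\Delta\jb{n-j}/4$. We also use that $\sum_jj^{-\delta}\jb{n-j}^{-1}\to0$ as $n\to\infty$, see \cite[Sec.~4]{MS16}. Estimate $\eps_n$ by the Hilbert--Schmidt norm. By symmetry it suffices to sum over $|j-n|\le|m-n|$, where $2\jb{m-n}\ge\max(a,h)$ with $a:=\jb{j-n}$ and $h:=\jb{m-j}$. Considering $h\ge a$ and $h<a$ separately, we see that
\[
\frac1{\max(a,h)}\le\frac{\min(j,h)^\delta}{h\min(j,a)^\delta}.
\]
Therefore
\[
\eps_n^2\le C\sum_j\frac{\kappa_j^2}{\jb{j-n}}\big(j^{-\delta}+\jb{j-n}^{-\delta}\big)\to0;
\]
in particular, $\beta$ is a majorant. Next, $G_{mj}\le C\beta_{mj}/h$, and $\sum_jh^{-1}\min(j,h)^{-\delta}$ is bounded uniformly in $m$. The Cauchy--Schwarz inequality gives $\|Gf\|^2\le C\sum_j\kappa_j^2|f(j)|^2$, so $G$ is compact. Apply Corollary~\ref{cor.comp}.
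\end{proof}

\subsection{Singular potentials}
Let $A=-{\rm d}^2/{\rm d}x^2+x^2$ in $L^2(\R)$. Then $\mu_n=2n-1$, and $\psi_n$ is the Hermite function $h_{n-1}$. For $0<s<1<p<\infty$ and $1/p+1/p'=1$, the space $W^{-s,p}(\R)$ is the dual of $W^{s,p'}(\R)$, which is normed by
\[
\|F\|_{L^{p'}}+\bigg(\iint\frac{|F(x)-F(y)|^{p'}}{|x-y|^{1+sp'}}\dd x\dd y\bigg)^{1/p'}.
\]
It contains $C_c^\infty(\R)$ as a dense subset, and $W^{-s,2}=H^{-s}$. A potential $V$ acts through the form $b(f,g)=(V,f\overline g)$.

\begin{theorem}\label{thm.HO}
Let $A$ be the harmonic oscillator.
\begin{enumerate}[\upshape(i)]
\item Let $V$ be a finite sum of complex distributions, each of which either belongs to $W^{-1/p,p}(\R)$ for some $4/3\le p<\infty$, or has compact support and belongs to $H^{-s}(\R)$ for some $s<1$. Then the eigenvalues of $T=A+V$ are eventually simple and the conclusion of Theorem~\ref{thm.main}{\upshape(i)} holds.
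\item If $1<p<\infty$ and $1/p<s<1$, then there is a relatively form-compact $V\in W^{-s,p}(\R)$ such that the root system of $A+V$ contains no Schauder basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\rho_j(x):=(|\mu_j-x^2|+\mu_j^{1/3})^{1/2}$. Then
\begin{equation}\label{herm}
|\psi_j|\le C\rho_j^{-1/2},\qquad|\psi_j'|\le C\rho_j^{1/2},\qquad|\psi_j''|\le C\rho_j^{3/2}\quad\text{on }\R.
\end{equation}
The first bound is classical \cite[p.~700]{AW}, and the third follows from the differential equation. Since $|x|\le2\rho_j(x)^3$, the function $\rho_j^2$ changes at most by a factor $2$ within distance $1/(10\rho_j(x))$ of $x$. Taylor's formula on this interval gives the second bound.

(i) We verify the hypothesis of Corollary~\ref{cor.row} for $\beta_{mj}=|(V,\psi_j\psi_m)|$. As $\kappa_j$ is a seminorm in $V$ and increases with $\delta$, the summands can be treated separately.

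Let $V\in W^{-1/p,p}$ with $p\ge4/3$. We need the inequalities
\begin{equation}\label{GN}
\|F\|_{W^{1/p,p'}}\le C\|F\|_{L^1}^{1/p'}\|F\|_{W^{1,\infty}}^{1/p},\qquad
\|F\|_{W^{1/p,p'}}\le C(\|F\|_{L^1}+\|F\|_{H^1}).
\end{equation}
They are clear for the $L^{p'}$ part of the norm. The other part is the norm of $\Phi(x,y):=(F(x)-F(y))/(x-y)$ in $L^{p'}(\R^2)$. If $|\Phi|>t$, then $|x-y|<2\max(|F(x)|,|F(y)|)/t$. So the set $\{|\Phi|>t\}$ has measure at most $8\|F\|_{L^1}/t$ (compare \cite{GY}), and
\[
\iint_{|\Phi|\le\tau}|\Phi|^{p'}\le C\|F\|_{L^1}\tau^{p'-1}.
\]
Taking $\tau=\|F'\|_{L^\infty}$ gives the first inequality. For the second, normalize $\|F\|_{L^1}+\|F\|_{H^1}=1$ and take $\tau=1$. On the remaining set $|\Phi|^{p'}\le|\Phi|^4$, and $\|\Phi\|_{L^4}\le C$ by the Sobolev embedding $H^1\subset W^{3/4,4}$. In particular, $b$ is continuous on $\Dom(A^{1/2})$.

By \eqref{herm}, $|\psi_j|\le Cj^{-1/12}$ and $|\psi_j'|\le Cj^{-1/4}(j+x^2)^{1/2}$. Hence
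\[
\|\psi_jg\|_{L^1}+\|\psi_jg\|_{H^1}\le Cj^{-1/12}\|(A+j)^{1/2}g\|,
\]
and \eqref{GN} gives, by duality, $\sum_m\beta_{mj}^2/(m+j)\le C\|V\|^2j^{-1/6}$. It follows that
\begin{equation}\label{far}
\sum_{|m-j|>j^{6/7}}\frac{j^\delta\beta_{mj}^2}{\jb{m-j}}\le C\|V\|^2j^{\delta-1/42}.
\end{equation}

Now let $1\le L\le j^{6/7}$ and $|m-j|\le L$. Then $m\asymp j$ and $|\rho_m^2-\rho_j^2|\le4L$. So $\rho_m^2/\rho_j^2$ and its reciprocal are at most $C(1+Lj^{-1/3})\le CL^{11/18}$, and $\|\psi_j\psi_m\|_{W^{1,\infty}}\le CL^{11/72}$ by \eqref{herm}. If $g$ is a unit vector in the span of these $\psi_m$, then $\|\psi_jg\|_{L^1}\le1$ and $\|\psi_jg\|_{W^{1,\infty}}\le CL^{47/72}$. As $1/p\le3/4$, the first inequality in \eqref{GN} yields
\[
\sum_{|m-j|\le L}\beta_{mj}^2\le C\|V\|^2L^{47/48}.
\]
Take $\delta=1/50$. Summation over dyadic ranges of $|m-j|$, together with \eqref{far}, gives $\sup_j\kappa_j\le C\|V\|$. For $V\in C_c^\infty$ we have $\kappa_j\le\|V\psi_j\|\to0$. By density, $\kappa_j\to0$ for all $V\in W^{-1/p,p}$.

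Next let $V\in H^{-s}$, $0<s<1$, have compact support, and let $\chi\in C_c^\infty$ equal $1$ near it. Estimate \eqref{far} still holds, since $V\in H^{-1}$. For $|m-j|\le j^{6/7}$, \eqref{herm} gives $\|\chi\psi_j\psi_m\|_{L^2}\le Cj^{-1/2}$ and $\|\chi\psi_j\psi_m\|_{H^1}\le C$. So $\beta_{mj}^2\le Cj^{s-1}$, and $\kappa_j\to0$ if $\delta<\min(1-s,1/42)$.

(ii) Let $X$ be the closure of $C_c^\infty$ in the Banach space of those $V\in W^{-s,p}$ for which $\|V\|_X:=\|V\|_{W^{-s,p}}+\|A^{-1/2}VA^{-1/2}\|$ is finite. Its elements are relatively form-compact. We first construct $V_n\in C_c^\infty$, for large odd $n$, with
\begin{equation}\label{Vn}
\|V_n\|_{L^\infty}\le C,\qquad\|V_n\|_X\to0,\qquad|\langle V_n\psi_n,\psi_{n+1}\rangle|\ge c>0.
\end{equation}
Fix $0\le\chi\in C_c^\infty(-1/2,1/2)$ equal to $1$ on $[-1/4,1/4]$, and put
\[
k:=\mu_n^{1/2},\qquad w:=\psi_n\psi_{n+1},\qquad Q_n(x):=k^{-1}\chi(x/k)w'(x),\qquad V_n:=Q_n'.
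\]
By \eqref{herm}, $|w'|\le C$ and $|w''|\le Ck$ for $|x|\le k/2$. So $|V_n|\le C$ and $|Q_n|\le C/k$, and an integration by parts gives $\|A^{-1/2}V_nA^{-1/2}\|\le C/k$. If $F$ has norm $1$ in $W^{s,p'}$ and $F_k$ is its mollification at scale $1/k$, then $\|F-F_k\|_{L^{p'}}\le Ck^{-s}$ and $\|F_k'\|_{L^{p'}}\le Ck^{1-s}$. Hence
\[
|(V_n,F)|\le Ck^{-s}\|V_n\|_{L^p}+Ck^{1-s}\|Q_n\|_{L^p}\le Ck^{1/p-s}\to0.
\]
Finally, $|\langle V_n\psi_n,\psi_{n+1}\rangle|=k^{-1}\int\chi(x/k)w'(x)^2\dd x$. Sonin's function $\psi_n^2+(\psi_n')^2/(k^2-x^2)$ has derivative $2x(\psi_n')^2/(k^2-x^2)^2$. On $(-k,k)$ it is therefore at least $\psi_n(0)^2$, which is comparable to $1/k$ for odd $n$ \cite[Sec.~5.1]{MS16}. Since $\psi_n'=x\psi_n-\sqrt{2n}\,\psi_{n+1}$, at each zero of $\psi_n$ in $[-k/4,k/4]$ we get $|w'|=(\psi_n')^2/\sqrt{2n}\ge c$. By Sturm's comparison theorem, consecutive zeros there are between $\pi/k$ and $2\pi/k$ apart. With $|w''|\le Ck$, this shows that the integral is at least $ck$, and \eqref{Vn} follows.

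Define $\cO_\Lambda\subset X$ as in the proof of Theorem~\ref{thm.main}(iii); it is open for the same reason. Suppose that it is not dense. Then it misses a ball centered at some $V_0\in C_c^\infty$. The operator $T_0=A+V_0$ has a majorant with $\eps_\infty=0$, by the proof of (i), so its projections satisfy $\|P_n-P_n^0\|\to0$ by \eqref{Pn.est}. Let $P_n(\zeta)$ be the projection of $T_0+\zeta V_n$ with $P_n(0)=P_n$. As $\|V_n\|_X\to0$, Lemma~\ref{lem.cont} gives $\|P_n'(0)\|\to0$. But differentiation of the eigenvalue equation yields
\[
P_{n+1}V_nP_n=(\lambda_n-\lambda_{n+1})P_{n+1}P_n'(0),\qquad|\lambda_n-\lambda_{n+1}|\le4,
\]
and the left side has norm at least $c-o(1)$ by \eqref{Vn}. This contradiction shows that $\cO_\Lambda$ is dense. Any $V\in\bigcap_{\Lambda\in\N}\cO_\Lambda$ has the required property, and such $V$ exist by Baire's theorem.
\end{proof}

\section{Conclusions}\label{sec.concl}

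For a class of perturbations given by a symmetric bound on the matrix elements, there are two obstructions to a Riesz basis. Eigenvalues may nearly collide, which destroys every basis; this is measured by $\eps_n(\beta)$. Or small corrections to the eigenvectors may accumulate over many scales, which leaves a conditional basis; this is measured by $\cP(\beta)$.

Some questions are not settled here. The necessity of the conditions on $\eps_n$ is proved only for symmetric majorants with positive entries. Some restriction of this kind is needed, since any diagonal majorant preserves the eigenvectors. For one fixed value of $M_b$, Theorem~\ref{thm.main} gives a complete answer if $\eps_\infty(M_b\beta)<c_0$ or $\eps_\infty(M_b\beta)>10$, but only a partial one in between. For the harmonic oscillator, compactly supported potentials in the limiting class $H^{-1}(\R)$ are not covered by Theorem~\ref{thm.HO}.

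\end{document}
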